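\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\DG}{{\mathrm{I}\hspace{-0.3ex}\Gamma}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\id}{id}

\title{A Short Proof That Subsystems of Fock\\Need Not Be Fock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bhat, Liebscher, and Skeide found a type I subsystem of a time ordered
product system that has no central unit vectors and, therefore, is not time
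ordered. We give a short proof of their theorem, based on one commutation
relation between two exponential vectors. The same argument distinguishes a
continuum of such subsystems. We also prove their characterization of spatial
CP-semigroups by Christensen-Evans generators in a few lines, without product
systems.
\end{abstract}

\section{Introduction}

Product systems serve as invariants for semigroups of completely positive maps
(\emph{CP-semigroups}), and the best understood product systems are those made
of Fock spaces or Fock modules.

For Hilbert spaces, the Fock systems are exactly the systems of \emph{type I}
(Arveson \cite{Arv89}), and this property passes to subsystems. For
correspondences over a unital $C^*$-algebra, the Fock systems are the
\emph{time ordered} systems of Bhat and Skeide \cite{BS00}. They are the type I
systems that have a central unital unit (Skeide \cite{Ske06}). Here the
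property does not pass to subsystems: Bhat, Liebscher, and Skeide
\cite[Theorem 3.1]{BLS10} exhibited a continuous unit in a time ordered system
that generates a subsystem without central unit vectors.

Their proof first determines all central vectors of the Fock module. It then
approximates a vector of the subsystem by sums of products of pieces of the
unit, computes the one-particle components of these products, and estimates
their norm from below. Ke\v{c}ki\'c and Vujo\v{s}evi\'c \cite{KV15} later found
the continuous units and the index of the subsystem, relying on that
computation. We know of no other proof in the literature.

In this note we prove the same theorem, for the same example, without
describing the central vectors and without computing any component of a
product (Theorem \ref{main}). From \cite{BLS10} we keep the idea of evaluating
inner products at infinity. The new ingredient is an eigenfunction $g$ of the
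shift that defines the example. It satisfies $g\xi_t=\eta_tg$, where $\xi_t$ is
the generating exponential vector and $\eta_t$ is another one, and so a central
unit vector would force $e^t=e^{t/2}$. The same function gives a numerical
invariant that separates a continuum of non-Fock subsystems (Proposition
\ref{inv}).

The second principal result of \cite{BLS10} is that a strongly continuous
CP-semigroup is \emph{spatial} precisely when it has a \emph{Christensen-Evans
generator}. Its proof there, like the later accounts in Skeide
\cite{Ske08,Ske09}, goes through the theory of continuous product systems, and
\cite[Remark 4.9]{BLS10} suggests that product systems would be hard to avoid.
We replace them with the fact that a completely positive map attains its norm
at the identity (Theorem \ref{CE}).

Section \ref{prel} fixes the terminology. Sections \ref{counter} and
\ref{spatial} contain the two proofs, which are independent of each other and
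use no result of \cite{BLS10}. A closer comparison with earlier work is left to
Section \ref{remarks}.

\section{Preliminaries}\label{prel}

Throughout, $\cB$ is a unital $C^*$-algebra. A \hl{correspondence} over $\cB$
is a right Hilbert $\cB$-module with a unital left action of $\cB$ by
adjointable operators. Its element $x$ is \hl{central} if $bx=xb$ for all
$b\in\cB$, and is a \hl{unit vector} if $\AB{x,x}=\U$. The tensor product
$\odot$ of correspondences has the inner product
$\AB{x\odot y,x'\odot y'}=\AB{y,\AB{x,x'}y'}$.

\begin{defi}[\cite{BS00}]
A \hl{product system} $E^\odot=(E_t)_{t\ge0}$ consists of correspondences over
$\cB$ with an associative multiplication $E_r\times E_t\to E_{r+t}$ that
induces bimodule unitaries $E_r\odot E_t\to E_{r+t}$. Here $E_0=\cB$, and it
multiplies by the module actions. An \hl{isomorphism} of product systems is a
multiplicative family of bimodule unitaries. A \hl{unit} $\xi^\odot$ is a
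choice of $\xi_t\in E_t$ with $\xi_0=\U$ and $\xi_r\xi_t=\xi_{r+t}$.
\end{defi}

The subsystem \hl{generated} by a unit $\xi^\odot$ has as its fibre at $t>0$
the closed linear span of the \hl{words}
\begin{equation}\label{word}
b_n\xi_{t_n}\cdots b_1\xi_{t_1}b_0
\qquad(b_i\in\cB,\quad t_i>0,\quad t_1+\dots+t_n=t).
\end{equation}
It is also called the \hl{GNS-system} of the CP-semigroup
$T_t=\AB{\xi_t,\bullet\,\xi_t}$. The unit is \hl{continuous} if $t\mapsto T_t$
is norm continuous. A system generated by one continuous unit is, in
particular, of \hl{type I}. A product system is \hl{spatial} if it has a unit
consisting of central unit vectors.

\section{The counter example}\label{counter}

We recall the \hl{time ordered system} $\DG^\odot(F)$ over a correspondence
$F$; see \cite{BS00,LS01}. Its fibres are
\[
\DG_t(F)=\cB\oplus\bigoplus_{n\ge1}L^2(\Delta_n(t))\otimes F^{\odot n},
\qquad
\Delta_n(t)=\{t>t_n>\dots>t_1\ge0\}.
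\]
To multiply $x\in\DG_r(F)$ with $y\in\DG_t(F)$, one translates $x$ to the time
interval $[t,t+r)$ and takes the pointwise tensor product. The \hl{vacuum}
$\U\in\cB\subset\DG_t(F)$ is a central unit vector. Each $\zeta\in F$ has an
\hl{exponential unit}, whose $n$-th component is the constant function
$\zeta^{\odot n}$, with $\zeta^{\odot0}=\U$.

\medskip
The example of \cite{BLS10} is the following. Take
\[
\cB=C[0,\infty]=\C\U+C_0[0,\infty),\qquad[\sigma(b)](s)=b(s+1).
\]
Let $F$ be the right module $\cB$, on which $b$ acts from the left as
multiplication by $\sigma(b)$, and let $\zeta=\U\in F$. Then $\zeta^{\odot n}$
is a unit vector and
\begin{equation}\label{shift}
b\zeta^{\odot n}=\zeta^{\odot n}\sigma^n(b).
\end{equation}
For $a\ge0$ write $(\xi^a_t)_{t\ge0}$ for the exponential unit of $a\zeta$. As
$\Delta_n(t)$ has volume $t^n/n!$,
\begin{equation}\label{exp}
\AB{\xi^a_t,b\xi^{a'}_t}=\sum_{n\ge0}\frac{(aa't)^n}{n!}\,\sigma^n(b).
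\end{equation}
In particular, these units are continuous. Put $\xi_t=\xi^1_t$ and
$\eta_t=\xi^{1/2}_t$, and let $E^\odot$ be the subsystem of $\DG^\odot(F)$
generated by $\xi^\odot$.

\begin{thm}\label{main}
For $t>0$, every central $x\in E_t$ satisfies $\AB{x,x}(\infty)=0$. Hence $E_t$
contains no central unit vector, and the type I subsystem $E^\odot$ is not
isomorphic to any time ordered system.
\end{thm}

\begin{proof}
Let $N\subset\DG_t(F)$ be the null space of the scalar semi-inner product
$\AB{\bullet,\bullet}(\infty)$. By the Cauchy-Schwarz inequality, $N$ is a
closed subspace, orthogonal to all of $\DG_t(F)$ for that semi-inner product.
We claim that
\begin{equation}\label{line}
E_t\subset\C\xi_t+N.
\end{equation}
The right-hand side is a closed subspace, so it suffices to check the words
\eqref{word} in which each $b_i$ is either $\U$ or in $C_0[0,\infty)$. If all
are $\U$, the word is $\xi_t$. Otherwise, split it at the rightmost coefficient
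$b\in C_0[0,\infty)$ as $w=yb\xi_r$, with $0\le r\le t$ and $y\in E_{t-r}$.
Then $\AB{w,w}=\AB{\xi_r,b^*\AB{y,y}b\xi_r}$ vanishes at $\infty$ by
\eqref{exp}, so $w\in N$.

Now let $g(s)=2^{-s}$. Since $\sigma(g)=g/2$, relation \eqref{shift} gives
$g\xi_t=\eta_tg$. For central $x\in E_t$ it follows that
\[
g\AB{\eta_t,x}=\AB{g\xi_t,x}=\AB{\xi_t,gx}=\AB{\xi_t,x}g.
\]
So the functions $\AB{\eta_t,x}$ and $\AB{\xi_t,x}$ agree on $[0,\infty)$, and
by continuity at $\infty$. By \eqref{line} we have $x\in\lambda\xi_t+N$ for
some $\lambda\in\C$, and by \eqref{exp} the two values at $\infty$ are
$\lambda e^{t/2}$ and $\lambda e^t$. Thus $\lambda=0$ and $x\in N$.

An isomorphism from a time ordered system onto $E^\odot$ would send the vacuum
to a central unit vector, so there is none.
\end{proof}

The argument can be made quantitative. Let $(E^a_t)_{t\ge0}$ be the subsystem
generated by $(\xi^a_t)_{t\ge0}$, and keep $g(s)=2^{-s}$.

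\begin{prop}\label{inv}
For $a\ge0$ and $t>0$, every unit vector $x\in E^a_t$ satisfies
\[
\lim_{s\to\infty}2^s\AB{x,gx}(s)=e^{-a^2t/2}.
\]
The subsystems $(E^a_t)_{t\ge0}$ with $a>0$ are pairwise nonisomorphic, and
none of them is isomorphic to a time ordered system.
\end{prop}

\begin{proof}
Let $Q$ be the self-adjoint contraction on $\DG_t(F)$ that multiplies the
$n$-th component by $2^{-n}$. Since $F^{\odot n}=\zeta^{\odot n}\cB$ and $\cB$
is commutative, \eqref{shift} gives $gx=(Qx)g$. The limit therefore equals
$\AB{x,Qx}(\infty)$. The proof of \eqref{line} applies unchanged to $\xi^a$, so
$x\in\lambda\xi^a_t+N$ for some $\lambda$. From $Q\xi^a_t=\xi^{a/2}_t$ and
\eqref{exp} we get
\[
\AB{x,Qx}(\infty)=|\lambda|^2e^{a^2t/2},
\qquad
1=\AB{x,x}(\infty)=|\lambda|^2e^{a^2t},
\]
which proves the formula. Now $E^a_t$ contains the unit vector
$e^{-a^2t/2}\xi^a_t$, and bimodule unitaries preserve $\AB{x,gx}$. So the
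correspondence $E^a_t$ determines $a$. For a central unit vector the limit
would be $1$, which is impossible if $a>0$.
\end{proof}

\section{Spatial CP-semigroups}\label{spatial}

Let $\cB$ again be any unital $C^*$-algebra. The following notion was
introduced in \cite{BLS10}, after Arveson \cite{Arv97}.

\begin{defi}
A strongly continuous CP-semigroup $T$ on $\cB$ is called \hl{spatial} if there
is a norm continuous semigroup $(c_t)_{t\ge0}$ in $\cB$, with $c_0=\U$, for
which all the maps $T_t-c_t^*\bullet c_t$ are completely positive.
\end{defi}

A \hl{Christensen-Evans generator} is a map
\begin{equation}\label{CEform}
L(b)=\AB{\zeta,b\zeta}+\beta^*b+b\beta,
\end{equation}
where $\beta\in\cB$ and $\zeta$ lies in some correspondence over $\cB$. We use
three standard facts.
\begin{itemize}
\item A CP-map $R$ on $\cB$ has $\|R\|=\|R(\U)\|$
\cite[Proposition 3.6]{Pau02}.
\item A semigroup in a unital Banach algebra that tends in norm to the identity
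as $t\downarrow0$ is $e^{tA}$ for some element $A$ \cite[Chapter IX]{HP57}.
\item The CP-maps on $\cB$ are exactly the maps $\AB{\zeta,\bullet\,\zeta}$
with $\zeta$ in a correspondence over $\cB$ \cite[Section 5]{Pas73}.
\end{itemize}

\begin{thm}\label{CE}
For a strongly continuous CP-semigroup $T$ on $\cB$, spatiality is equivalent
to $T_t=e^{tL}$ with $L$ of the form \eqref{CEform}.
\end{thm}

\begin{proof}
The norm continuous semigroups in $\cB$ are the $c_t=e^{t\beta}$ with
$\beta\in\cB$. For such a semigroup, $S_t:=c_t^*\bullet c_t=e^{tK}$, where
$K(b)=\beta^*b+b\beta$.

``$\Longrightarrow$.'' If all $T_t-S_t$ are completely positive, then
\begin{equation}\label{norm}
\|T_t-S_t\|=\|T_t(\U)-c_t^*c_t\|\longrightarrow0\qquad(t\downarrow0).
\end{equation}
Hence $\|T_t-\id\|\to0$, and $T_t=e^{tL}$ with $L$ bounded. The map
$L-K=\lim_{t\downarrow0}(T_t-S_t)/t$ is a norm limit of CP-maps. So it is
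completely positive and has the form $\AB{\zeta,\bullet\,\zeta}$.

``$\Longleftarrow$.'' Take $\beta$ from \eqref{CEform}, so that $L-K$ is
completely positive. Integrating the derivative of $r\mapsto T_r\circ S_{t-r}$
gives Duhamel's formula
\[
T_t-S_t=\int_0^tT_r\circ(L-K)\circ S_{t-r}\,dr.
\]
The integrand is completely positive, hence so is $T_t-S_t$.
\end{proof}

Together, the two theorems recover the conclusion drawn in \cite{BLS10}.

\begin{cor}
The CP-semigroup $e^{t\sigma}$ on $C[0,\infty]$ is spatial, but its GNS-system
is not.
\end{cor}

\begin{proof}
In the notation of Section \ref{counter}, the generator is
$\sigma=\AB{\zeta,\bullet\,\zeta}$, and by \eqref{exp} the GNS-system is
$E^\odot$. Apply Theorems \ref{CE} and \ref{main}.
\end{proof}

\section{Remarks}\label{remarks}

\begin{rem}
The inclusion \eqref{line} has two predecessors. In \cite{BLS10}, the vacuum
and one-particle components of a sum of words are compared at infinity by
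explicit calculation. In \cite{KV15}, the exponential units in $E^\odot$ are
shown to be those with parameter in $\U+C_0[0,\infty)$. Our proof of
\eqref{line} uses only that $\xi^\odot$ is a unit whose CP-semigroup leaves the
ideal $C_0[0,\infty)$ invariant. The rest of the proof of Theorem \ref{main}
takes place in a single fibre. This is why the formula for the product of
$\DG^\odot(F)$ never enters.
\end{rem}

\begin{rem}
The contribution of Section \ref{spatial} is the line \eqref{norm}. In
\cite{BLS10}, boundedness of the generator is obtained by enlarging $T$ to a
semigroup of kernels, constructing the continuous product system of that
semigroup, and applying the automatic continuity theorem
\cite[Theorem 7.7]{Ske03}. The step from a bounded generator to \eqref{CEform}
is known; see \cite[Lemma 5.1.1]{BBLS04}, and Arveson \cite[Section 2]{Arv99}
for the difference quotient argument on $\mathcal{B}(H)$. For the converse,
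\cite{BLS10} embeds the GNS-system into a time ordered system, where we use
standard perturbation theory.

Note that \eqref{norm} needs only $T_t(\U)\to\U$. For unital $T$, the forward
implication therefore holds with no continuity assumption on $T$.
\end{rem}

\begin{rem}
In \cite{BLS10}, Theorem \ref{CE} appears as Corollary 4.7 to their Theorem
4.4, by which $T$ is spatial exactly when its GNS-system embeds into a
continuous spatial product system. The existence of the embedding can now be
deduced in the opposite order. By \cite{LS01}, for all $\zeta\in F$ and
$\beta\in\cB$ the system $\DG^\odot(F)$ has a unit whose CP-semigroup has the
generator \eqref{CEform}. So Theorem \ref{CE} places the GNS-system of every
spatial CP-semigroup inside a time ordered system. The other direction of the
embedding theorem is a short calculation in \cite{BLS10}, to which we have
nothing to add.
\end{rem}

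\begin{thebibliography}{BBLS04}

\bibitem[Arv89]{Arv89}
W.~Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc.
\textbf{80} (1989), no.~409.

\bibitem[Arv97]{Arv97}
W.~Arveson, \emph{The index of a quantum dynamical semigroup}, J. Funct. Anal.
\textbf{146} (1997), 557--588.

\bibitem[Arv99]{Arv99}
W.~Arveson, \emph{On the index and dilations of completely positive
semigroups}, Internat. J. Math. \textbf{10} (1999), 791--823;
arXiv:funct-an/9705006.

\bibitem[BBLS04]{BBLS04}
S.D.~Barreto, B.V.R.~Bhat, V.~Liebscher, and M.~Skeide, \emph{Type I product
systems of Hilbert modules}, J. Funct. Anal. \textbf{212} (2004), 121--181.

\bibitem[BLS10]{BLS10}
B.V.R.~Bhat, V.~Liebscher, and M.~Skeide, \emph{Subsystems of Fock need not be
Fock: Spatial CP-semigroups}, Proc. Amer. Math. Soc. \textbf{138} (2010),
2443--2456; arXiv:0804.2169.

\bibitem[BS00]{BS00}
B.V.R.~Bhat and M.~Skeide, \emph{Tensor product systems of Hilbert modules and
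dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum
Probab. Relat. Top. \textbf{3} (2000), 519--575.

\bibitem[HP57]{HP57}
E.~Hille and R.S.~Phillips, \emph{Functional analysis and semi-groups}, Amer.
Math. Soc., 1957.

\bibitem[KV15]{KV15}
D.J.~Ke\v{c}ki\'c and B.~Vujo\v{s}evi\'c, \emph{The index of a subspatial
product system over a Hilbert $C^*$-module -- an example}, arXiv:1512.04521.

\bibitem[LS01]{LS01}
V.~Liebscher and M.~Skeide, \emph{Units for the time ordered Fock module},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{4} (2001), 545--551.

\bibitem[Pas73]{Pas73}
W.L.~Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer.
Math. Soc. \textbf{182} (1973), 443--468.

\bibitem[Pau02]{Pau02}
V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge
University Press, 2002.

\bibitem[Ske03]{Ske03}
M.~Skeide, \emph{Dilation theory and continuous tensor product systems of
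Hilbert modules}, Quantum Probability and White Noise Analysis XV, World
Scientific, 2003, pp.~215--242.

\bibitem[Ske06]{Ske06}
M.~Skeide, \emph{The index of (white) noises and their product systems}, Infin.
Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006), 617--655.

\bibitem[Ske08]{Ske08}
M.~Skeide, \emph{The Powers sum of spatial CPD-semigroups and CP-semigroups},
arXiv:0812.0077.

\bibitem[Ske09]{Ske09}
M.~Skeide, \emph{Classification of $E_0$-semigroups by product systems},
arXiv:0901.1798.

\end{thebibliography}

\end{document}
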